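\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\abbr}[1]{\textsc{#1}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\CV}{\mathsf{C}_{\mathsf v}}
\newcommand{\CP}{\mathsf{C}_{\mathsf P}}
\newcommand{\Cs}{\mathsf{C}_\star}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[A short proof of the Gaussian estimates]{Random Walks Among Time Increasing Conductances:\\ A Short Proof of the Gaussian Estimates}
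\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For graphs of regular volume growth with a uniform Poincar\'e inequality, Dembo, Huang and Zheng proved two-sided Gaussian bounds for the constant speed walk among uniformly elliptic, time varying conductances whose vertex weights increase in time. We give a short, self-contained proof, in which a single growth lemma replaces the parabolic Harnack inequality. The argument runs in discrete time. It therefore also yields the two-sided bounds for uniformly lazy walks, which were previously conditional on a Harnack inequality.
\end{abstract}
\maketitle

\section{Introduction}

A time varying conductance model consists of a connected, locally finite graph $(V,E)$, possibly with loops, and symmetric weights $\pi_t(x,y)$, $t\ge0$, which are Borel in $t$, positive on $E$ and zero off $E$. Set
\[
\pi_t(x):=\sum_y\pi_t(x,y),\qquad K_t(x,y):=\frac{\pi_t(x,y)}{\pi_t(x)}.
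\]
The discrete time random walk (\abbr{dtrw}) has the transition probabilities $K_{s,t}:=K_{s+1}\cdots K_t$ for integers $s\le t$. The constant speed random walk (\abbr{csrw}) takes a step according to $K_T$ at each arrival time $T$ of a rate one Poisson process, and we write $K_{s,t}$ for its transition probabilities as well. The kernels $K_t$ need not share an invariant measure, so for either walk one measures $K_{s,t}$ against
\[
\mu_{s,t}(y):=\sum_x\pi_s(x)K_{s,t}(x,y).
\]
Let $d(x,y)$ be the graph distance and $\B(x,r):=\{z:d(x,z)\le r\}$. The geometric hypotheses are those of Dembo, Huang and Zheng \cite{DHZ}.

\begin{defn}\label{def}
The conductances have \emph{uniform volume growth} if
\begin{equation}\label{vol}
\CV^{-1}v(r)\le\pi_t(\B(x,r))\le\CV\,v(r),\qquad\forall x\in V,\ r,t\ge0,
\end{equation}
for a non-decreasing function $v$ with $v(0)=v(1)=1$ and $v(2r)\le\CV v(r)$.

\noindent$\bullet$ They satisfy the \emph{uniform Poincar\'e inequality} if for all $f:V\to\R$, $z\in V$ and $r,t\ge0$,
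\begin{equation}\label{PI}
\inf_{b\in\R}\sum_{x\in\B(z,r)}(f(x)-b)^2\pi_t(x)\le\CP\,r^2\sum_{x,y\in\B(z,2r)}(f(x)-f(y))^2\pi_t(x,y).
\end{equation}
$\bullet$ Given $\alpha\in(0,1]$, they are \emph{uniformly elliptic} if $K_t(x,y)\ge\alpha$ for all $t$ and $(x,y)\in E$, and \emph{uniformly lazy} if $K_t(x,x)\ge\alpha$ for all $t$ and $x$.
\end{defn}

Our purpose is to give a simple proof of the following main result of that paper, \cite[Theorem 1.2]{DHZ}. In exponents we read $0/0$ as $0$.

\begin{thm}\label{thm-c}\emph{[Gaussian bounds in continuous time]}\newline
Suppose that $t\mapsto\pi_t(x)$ is non-decreasing for each $x$, and that the conductances are uniformly elliptic and satisfy \eqref{vol} and \eqref{PI}. There is a finite $\Cs=\Cs(\CV,\CP,\alpha)$ such that the \abbr{csrw} satisfies, whenever $t-s\ge d(x,y)$,
\begin{equation}\label{ghke}
\frac{\mu_{s,t}(y)}{\Cs\,v(\sqrt{t-s})}\exp\Big(-\frac{\Cs d(x,y)^2}{t-s}\Big)\le K_{s,t}(x,y)\le\frac{\Cs\,\mu_{s,t}(y)}{v(\sqrt{t-s})}\exp\Big(-\frac{d(x,y)^2}{\Cs(t-s)}\Big).
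\end{equation}
\end{thm}

We deduce it from its discrete time counterpart. The latter appears in \cite[Theorem 1.8(b)]{DHZ} under the assumption of a parabolic Harnack inequality (\abbr{phi}), which is left open there for the \abbr{dtrw}.

\begin{thm}\label{thm-d}\emph{[Gaussian bounds in discrete time]}\newline
If the conductances of Theorem \ref{thm-c} are also uniformly lazy, then \eqref{ghke} holds for the \abbr{dtrw}. Moreover, for some finite $\beta=\beta(\CV,\CP,\alpha)$ and all $y\in V$ and $s\le t$,
\begin{equation}\label{mu-poly}
\Cs^{-1}(1+t-s)^{-\beta}\le\mu_{s,t}(y)\le\CV.
\end{equation}
\end{thm}

In \cite{DHZ} a Gaussian upper bound without the factor $\mu_{s,t}$ is first obtained from Nash profiles and complex interpolation. The continuous time \abbr{phi} is then proved along the lines of \cite{Gr1}, using weighted Poincar\'e, Faber--Krahn and mean value inequalities and several growth lemmas. The \abbr{phi} and an iterated integral maximum principle finally produce the factor $\mu_{s,t}$. We neither use nor prove a Harnack inequality, and apart from the tail bounds for a Poisson variable we quote no result. Our three steps are as follows.

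\smallskip
\noindent{\bf(I)} We prove the upper bound with $\mu_{t-n,t}(y)$ replaced by any sequence $a_n$ that dominates it and drops by a bounded factor when $n$ doubles. The on-diagonal part is Nash's argument \cite{Na}, with the Nash inequality derived by covering, as in \cite{SC}. Weighted energy estimates such as Lemma \ref{one-step}(b) are found in \cite{HS,CGZ,DHZ}, and the passage from regular on-diagonal bounds to Gaussian ones goes back to \cite{Gr2,CGZ}. Here that passage takes one application of Cauchy--Schwarz, an elementary substitute for the interpolation of \cite{HS}.

\smallskip
\noindent{\bf(II)} We prove one growth lemma, of the kind used in \cite{KS,Gr1}. The usual proof differentiates the logarithm of a solution in time, which is the obstacle to a discrete time theory noted in \cite{DHZ}. (For constant conductances, Delmotte \cite{Del} avoids it by a comparison with continuous time.) We instead truncate the solution at geometrically decreasing levels, following De Giorgi \cite{DG}, and read \emph{each level one time step later than the previous one}. The gradients of the truncations then have disjoint supports, and \eqref{PI} can be applied directly to their sum. We know of no earlier use of this time shift.

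\smallskip
\noindent{\bf(III)} We choose for $a_n$ the smallest majorant of $\mu_{t-n,t}(y)$ that decays no faster than a certain power of $n$. The growth lemma gives a lower bound in terms of the same $a_n$, and summing that bound shows that $a_n$ is comparable to $\mu_{t-n,t}(y)$. Selecting a scale that maximizes a polynomially weighted quantity is a familiar device for non-divergence form equations, see \cite{KS,SY}. The off-diagonal lower bound follows by the classical chaining of \cite{Ar,FS}. To reach continuous time we condition on a Poisson clock of rate two, as \cite{DHZ} do for their on-diagonal upper bound.

\smallskip
These estimates were motivated by the recurrence and transience conjectures of \cite{ABGK}, which have since been settled by electrical methods \cite{LP} (see also \cite{Mo}). Without monotonicity, Gaussian bounds can fail \cite{HK}. With it, \cite[Conjecture 1.3]{DHZ} predicts that $\mu_{0,t}$ is bounded below in terms of $(\CV,\CP,\alpha)$, which would make the majorant in step {\bf(III)} unnecessary. The next example, which is not used in our proofs, shows that there is no such bound.

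\begin{ppn}\label{decay}
There are absolute constants $C,c>0$ with the following property. For each perfect square $T\ge1$, some conductances on $\Z$ satisfy the hypotheses of Theorem \ref{thm-d}, with constants independent of $T$, and have $\mu_{0,T}(0)\le CT^{-c}$ for both walks.
\end{ppn}

Sections \ref{sec-upper} and \ref{sec-growth} carry out steps {\bf(I)} and {\bf(II)}. Both theorems are proved in Section \ref{sec-two}, and Proposition \ref{decay} in Section \ref{sec-decay}.

Throughout, $C$ and $c$ are positive constants that depend only on $(\CV,\CP,\alpha)$ and may change from line to line. Any further dependence is indicated. By \eqref{vol} we have $\CV^{-1}\le\pi_t(x)\le\CV$, so $\CV^{-2}v(r)\le|\B(x,r)|\le\CV^2v(r)$. Also $v(Lr)\le\CV L^{\log_2\CV}v(r)$ for $L\ge1$, and hence
\begin{equation}\label{exp-sum}
\sum_z e^{-d(x,z)/r}\le\sum_{j\ge1}e^{1-j}|\B(x,jr)|\le Cv(r),\qquad\forall r>0.
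\end{equation}

\section{Nash inequality and Gaussian upper bounds}\label{sec-upper}

Until the proof of Theorem \ref{thm-c} we consider the \abbr{dtrw} of Theorem \ref{thm-d}, so all times are integers. We extend the conductances to negative times by their values at time zero, and write
\[
\langle f\rangle_t:=\sum_xf(x)\pi_t(x),\qquad\cE_t(f;w):=\sum_{x,y}\pi_t(x,y)w(x)(f(y)-f(x))^2.
\]

\begin{lem}\label{one-step}
(a) For finitely supported $f\ge0$ and any $r>0$,
\[
\langle f^2\rangle_t\le Cr^2\cE_t(f;1)+\frac{C}{v(r)}\langle f\rangle_t^2.
\]
(b) Let $\theta\ge0$, and let $w>0$ satisfy $w(y)\le e^\theta w(x)$ for all $(x,y)\in E$. If $\langle wf^2\rangle_t<\infty$, then
\[
\langle w(K_tf)^2\rangle_t+\frac\alpha2\,\cE_t(f;w)\le e^{2\theta^2/\alpha}\langle wf^2\rangle_t.
\]
\end{lem}

\begin{proof}
(a) Take a maximal set $\{x_i\}$ of points at mutual distances greater than $r$. The balls $\B_i:=\B(x_i,r)$ cover $V$. The balls $\B(x_i,r/2)$ are disjoint, so by \eqref{vol} no point lies in more than $C$ of the balls $\B(x_i,2r)$. Now
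\[
\langle\I_{\B_i}f^2\rangle_t=\inf_b\langle\I_{\B_i}(f-b)^2\rangle_t+\frac{\langle\I_{\B_i}f\rangle_t^2}{\pi_t(\B_i)}.
\]
Apply \eqref{PI} and \eqref{vol}, and sum over $i$.

(b) The variance $K_t(f^2)(x)-(K_tf)^2(x)$ equals $\frac12\sum_{y,z}K_t(x,y)K_t(x,z)(f(y)-f(z))^2$. Keeping only the terms with $y=x$ or $z=x$, and using laziness, we get
\[
\langle w(K_tf)^2\rangle_t+\alpha\,\cE_t(f;w)\le\sum_{x,y}\pi_t(x,y)w(x)f(y)^2=:\Sigma.
\]
The bound $\Sigma\le e^\theta\langle wf^2\rangle_t$ suffices when $\theta\ge1$. For $\theta\le1$ we have $|w(x)-w(y)|\le2\theta w(x)$ on edges. Thus, by the symmetry of $\pi_t$ and the inequality $2\theta ab\le\frac\alpha2a^2+\frac{2\theta^2}\alpha b^2$,
\begin{align*}
\Sigma-\langle wf^2\rangle_t&=\sum_{x,y}\pi_t(x,y)(w(x)-w(y))\,(f(y)-f(x))f(x)\\
&\le\frac\alpha2\,\cE_t(f;w)+\frac{2\theta^2}\alpha\langle wf^2\rangle_t.\qedhere
\end{align*}
\end{proof}

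We treat the two variables of the heat kernel together. The \emph{backward} and \emph{forward evolutions} from $(t,o)\in\Z\times V$ are the sequences, indexed by $k\ge0$,
\begin{align*}
\text{backward:}\quad&t_k:=t-k,&&f_k:=K_{t-k,t}(\cdot,o),\\
\text{forward:}\quad&t_k:=t+k+1,&&f_k:=K_{t,t+k}(o,\cdot)/\pi_{t_k}.
\end{align*}
In the first case $f_{k+1}=K_{t_k}f_k$ and $\pi_{t_{k+1}}\le\pi_{t_k}$. In the second, $\pi_{t_{k+1}}f_{k+1}=\pi_{t_k}\cdot(K_{t_k}f_k)$ by reversibility, and $\pi_{t_{k+1}}\ge\pi_{t_k}$. So in both cases, pointwise on $V$,
\begin{equation}\label{mono}
\pi_{t_{k+1}}f_{k+1}^p\le\pi_{t_k}\cdot(K_{t_k}f_k)^p,\qquad p=1,2.
\end{equation}
In particular the \emph{mass} $M_k:=\langle f_k\rangle_{t_k}$ is non-increasing. It equals $\mu_{t-k,t}(o)$ for the backward evolution and $1$ for the forward one. We call $(a_k)$ a \emph{$D$-majorant} of the evolution if
\[
M_k\le a_k\quad\text{and}\quad a_{\lfloor k/2\rfloor}\le Da_k,\qquad\forall k\ge0.
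\]
For forward evolutions we always take $a_k\equiv1$ and $D=1$.

\begin{ppn}\label{weighted}
For either evolution, any $D$-majorant, and all $n\ge0$ and $\theta\ge0$,
\[
J_n(\theta):=\langle e^{\theta d(o,\cdot)}f_n^2\rangle_{t_n}\le C_D\,\frac{a_n^2}{v(\sqrt n)}\,e^{4\theta^2n/\alpha}.
\]
\end{ppn}

\begin{proof}
Set $b_n:=a_n^2/v(\sqrt n)$ and $L:=D^2\CV\ge1$, so that $b_{\lfloor n/2\rfloor}\le Lb_n$. By \eqref{mono} and Lemma \ref{one-step}(b),
\begin{equation}\label{J-step}
J_{k+1}(0)+\frac\alpha2\,\cE_{t_k}(f_k;1)\le J_k(0),\qquad J_{k+1}(\theta)\le e^{2\theta^2/\alpha}J_k(\theta).
\end{equation}
Consider first $\theta=0$. Let $n\ge1$ and $j=\lfloor n/2\rfloor$. By \eqref{J-step}, some $k\in[j,n)$ has $\cE_{t_k}(f_k;1)\le4J_j(0)/(\alpha n)$. As $M_k\le M_j\le Da_n$, Lemma \ref{one-step}(a) with $r=\delta\sqrt n$ gives
\[
J_n(0)\le J_k(0)\le C\delta^2J_j(0)+\frac{CD^2a_n^2}{v(\delta\sqrt n)}.
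\]
Choosing $\delta$ with $C\delta^2L=\frac12$, we get $J_n(0)/b_n\le\frac12J_j(0)/b_j+C_D$. Since $J_0(0)\le\CV b_0$, it follows that $J_n(0)\le Ab_n$ for all $n$ and some $A=A(D)$.

Next we show by induction on $n$ that $J_n(\theta)\le L^4Ab_ne^{4\theta^2n/\alpha}$ for all $\theta\ge0$. This holds for $n=0$, as $J_0(\theta)=J_0(0)$. For $n\ge1$ let $j=\lfloor n/4\rfloor$. By \eqref{J-step}, Cauchy--Schwarz and the induction hypothesis,
\[
J_n(\theta)\le e^{2\theta^2n/\alpha}J_j(\theta)\le e^{2\theta^2n/\alpha}\sqrt{J_j(0)J_j(2\theta)}\le L^2Ab_j\,e^{(2n+8j)\theta^2/\alpha}.
\]
It remains to note that $b_j\le L^2b_n$ and $8j\le2n$.
\end{proof}

For $\Lambda\ge1$ and $n\ge1$, call a set $S\subseteq V$ \emph{$\Lambda$-thick at $(z,n)$} if
\[
|S\cap\B(z,\Lambda\sqrt n)|\ge v(\sqrt n)/\Lambda.
\]
This property is preserved when $S$ or $\Lambda$ is enlarged. Further, if $j\in[n/2,8n]$ and $d(x,z)\le3\sqrt n$, then
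\begin{equation}\label{recenter}
S\text{ is $\Lambda$-thick at }(x,j)\quad\Longrightarrow\quad S\text{ is $6\CV\Lambda$-thick at }(z,n).
\end{equation}

\begin{cor}\label{upper}
Let $n\ge1$.

\noindent(a) If $(a_k)$ is a $D$-majorant of the backward evolution from $(t,y)$, then
\[
K_{t-n,t}(x,y)\le\frac{C_D\,a_n}{v(\sqrt n)}\exp\Big(-\frac{\alpha\,d(x,y)^2}{32n}\Big),\qquad\forall x\in V.
\]
(b) Let $(a_k)$ be a $D$-majorant of either evolution from $(t,o)$, and let $\eta>0$. For some $\Lambda=\Lambda(D,\eta)$, whenever $\langle\I_Sf_n\rangle_{t_n}\ge\eta a_n$, the set $S\cap\{f_n\ge a_n/(\Lambda v(\sqrt n))\}$ is $\Lambda$-thick at $(o,n)$.
\end{cor}

\begin{proof}
(a) Write $K_{t-n,t}=K_{t-n,t-j}K_{t-j,t}$ with $j=\lfloor n/2\rfloor$. By the triangle inequality, Cauchy--Schwarz, and Proposition \ref{weighted} for both evolutions,
\begin{align*}
e^{\theta d(x,y)}K_{t-n,t}(x,y)^2&\le\Big(\sum_ze^{\theta d(x,z)}K_{t-n,t-j}(x,z)^2\Big)\Big(\sum_ze^{\theta d(z,y)}K_{t-j,t}(z,y)^2\Big)\\
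&\le\frac{C_D\,a_n^2}{v(\sqrt n)^2}\,e^{4\theta^2n/\alpha}.
\end{align*}
Take $\theta=\alpha d(x,y)/(8n)$.

(b) By Cauchy--Schwarz and Proposition \ref{weighted} with $\theta=1/\sqrt n$, any $U\subseteq V$ satisfies
\begin{equation}\label{mass-U}
\langle\I_Uf_n\rangle_{t_n}^2\le\frac{C_D\,a_n^2}{v(\sqrt n)}\sum_{z\in U}e^{-d(o,z)/\sqrt n}.
\end{equation}
For $U=\B(o,L\sqrt n)^c$ the sum is at most $Ce^{-L/2}v(\sqrt n)$, by \eqref{exp-sum}. So this set carries mass at most $\eta a_n/3$ for a suitable $L=L(D,\eta)$. By \eqref{vol}, the same is true of $\B(o,L\sqrt n)\cap\{f_n<a_n/(\Lambda v(\sqrt n))\}$ for all large enough $\Lambda\ge L$. Removing both sets from $S$ leaves a set $U$ of mass at least $\eta a_n/3$. By \eqref{mass-U} it has at least $\eta^2v(\sqrt n)/(9C_D)$ points, which suffices once $\Lambda\ge9C_D/\eta^2$.
\end{proof}

\section{The growth lemma}\label{sec-growth}

A \emph{solution} is a sequence of functions $u_k:V\to[0,\infty)$, $k\ge0$, such that $u_{k+1}=K_{t-k}u_k$ for some fixed $t\in\Z$. Positive multiples and time shifts $(u_{T+k})_{k\ge0}$ of solutions are solutions. By ellipticity and laziness,
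\begin{equation}\label{spread}
u_\ell(x')\ge\alpha^{\ell-k}u_k(x)\qquad\text{whenever }d(x,x')\le\ell-k.
\end{equation}

\begin{lem}\label{growth}\emph{[Growth lemma]}\newline
For each $\Lambda\ge1$ there are $\ve(\Lambda)\in(0,1)$ and an integer $n_0(\Lambda)$ with the following property. Let $u$ be a solution, $z\in V$ and $n\ge n_0(\Lambda)$. If $\{u_k\ge1\}$ is $\Lambda$-thick at $(z,n)$ for every $k\in[n/2,n]$, then
\[
u_\ell(x)\ge\ve(\Lambda),\qquad\forall\ell\in[2n,8n],\ x\in\B(z,3\sqrt n).
\]
\end{lem}

\begin{proof}
Let $\lambda:=\alpha/2$. Suppose that $u_\ell(x_0)<\lambda^N/2$ for some $(\ell,x_0)$ in the stated range and some integer $N\in[1,n/2]$. We show that $N\le C_\Lambda$. The lemma then follows by fixing $N>C_\Lambda$ and taking $\ve=\lambda^N/2$ and $n_0=2N$.

\smallskip
\noindent$\bullet$ {\bf Step I: two thick sets.} For $k\in[n/2,n]$ let
\[
A_k:=\{u_k\ge1\},\qquad S_k:=\{u_{k+N}<\lambda^N\}.
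\]
Since $u_\ell=K_{t-\ell,t-k-N}\,u_{k+N}$, Markov's inequality gives $K_{t-\ell,t-k-N}(x_0,S_k)\ge\frac12$. Here $\ell-k-N\in[n/2,8n]$. Apply Corollary \ref{upper}(b) to the forward evolution from $(t-\ell,x_0)$, followed by \eqref{recenter}. After enlarging $\Lambda$, independently of $N$, both $A_k$ and $S_k$ are $\Lambda$-thick at $(z,n)$. Set $R:=\Lambda\sqrt n$ and
\[
\cD(g):=\sum_{x,y\in\B(z,2R),\ (x,y)\in E}(g(x)-g(y))^2.
\]

\noindent$\bullet$ {\bf Step II: the energy of one level.} For $i,k\ge0$ let $g_{i,k}:=(1-\lambda^{-i}u_k)_+$. Then $0\le g_{i,k}\le1$, and $g_{i,k+1}\le K_{t-k}\,g_{i,k}$ by Jensen's inequality. Fix $i$, and set $w:=e^{-d(z,\cdot)/R}$ and $W_k:=\langle wg_{i,k}^2\rangle_{t-k}$. By \eqref{exp-sum}, $W_k\le Cv(R)$. Recall that $\pi_{t-k-1}\le\pi_{t-k}$ on $V$, that every edge has conductance at least $\alpha/\CV$, and that $w\ge e^{-2}$ on $\B(z,2R)$. Hence Lemma \ref{one-step}(b) with $\theta=1/R$ gives
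\[
W_{k+1}+c\,\cD(g_{i,k})\le W_k+CR^{-2}v(R).
\]
Summing over $k$ and using $n\le R^2$, we get
\begin{equation}\label{level}
\sum_{k=0}^{2n}\cD(g_{i,k})\le Cv(R),\qquad\forall i\ge0.
\end{equation}

\noindent$\bullet$ {\bf Step III: adding the levels.} For $k\in[n/2,n]$ define
\[
G_k:=\sum_{i=0}^{N-1}\min\big\{g_{i,k+i},\tfrac12\big\}.
\]
If the $i$-th summand is less than $\frac12$ at $x$, then $u_{k+i}(x)>\lambda^i/2$, and so by \eqref{spread},
\begin{equation}\label{shift}
u_{k+j}\ge\alpha^{j-i}\lambda^i/2\ge\lambda^j\quad\text{on }\B(x,1),\qquad\forall j>i.
\end{equation}
In particular, all later summands vanish on $\B(x,1)$. This has three consequences. First, $G_k=0$ on $A_k$, because the summand $i=0$ vanishes there. Second, $G_k=N/2$ on $S_k$, by \eqref{shift} with $j=N$. Third, on any edge at most one summand is non-constant, since the first such summand is less than $\frac12$ at an endpoint. Therefore
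\[
\cD(G_k)\le\sum_{i=0}^{N-1}\cD(g_{i,k+i}).
\]
On the other hand, any constant differs from $G_k$ by at least $N/4$ on one of the thick sets $A_k$, $S_k$. So \eqref{PI} on $\B(z,R)$ gives $\cD(G_k)\ge c_\Lambda N^2v(R)/n$. There are at least $n/2$ values of $k\in[n/2,n]$. Summing over them and using \eqref{level}, we find that $\frac12c_\Lambda N^2v(R)\le CNv(R)$. That is, $N\le C_\Lambda$.
\end{proof}

The ball $\B(z,\sqrt n)$ is $\Lambda_0$-thick at $(z,n)$ for $\Lambda_0:=\CV^2$. We define $\beta=\beta(\CV,\CP,\alpha)>0$ by
\[
4^{-\beta}=\ve(\Lambda_0),
\]
and assume, as we may, that $n_0(\Lambda)\ge n_0(\Lambda_0)\ge4$ for all $\Lambda$. The point of the next statement is that its exponent does not depend on $\Lambda$.

\begin{cor}\label{poly}
Under the hypotheses of Lemma \ref{growth}, $u_\ell\ge\ve(\Lambda)(n/\ell)^\beta$ on $\B(z,\sqrt\ell)$ for all $\ell\ge2n$.
\end{cor}

\begin{proof}
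It suffices to show for every $j\ge0$ that $u_\ell\ge\ve(\Lambda)4^{-\beta j}$ on $\B(z,3\sqrt{4^jn})$ when $\ell\in[2\cdot4^jn,8\cdot4^jn]$. The case $j=0$ is Lemma \ref{growth}. To pass from $j$ to $j+1$, apply that lemma to $4^{\beta j}u/\ve(\Lambda)$, with $(\Lambda_0,4^{j+1}n)$ in place of $(\Lambda,n)$.
\end{proof}

\section{From the growth lemma to two-sided Gaussian bounds}\label{sec-two}

Fix $(t,y)$. The backward evolution $u_k:=K_{t-k,t}(\cdot,y)$ is a solution, of non-increasing mass $M_k=\mu_{t-k,t}(y)\le M_0=\pi_t(y)$. Define
\[
a_n:=\max_{0\le k\le n}\Big(\frac{k+1}{n+1}\Big)^\beta M_k\ \ge M_n.
\]
As $(n+1)^\beta a_n$ is non-decreasing, we have $a_k\le2^\beta a_n$ for $\lfloor n/2\rfloor\le k\le n$. In particular $(a_n)$ is a $2^\beta$-majorant.

\begin{ppn}\label{near}
For all $\ell\ge1$ we have $u_\ell\ge c\,a_\ell/v(\sqrt\ell)$ on $\B(y,\sqrt\ell)$.
\end{ppn}

\begin{proof}
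Let $n$ maximize $(k+1)^\beta M_k$ over $0\le k\le\ell/2$, so that $a_n=M_n$. Replacing any $k\le\ell$ by $\lfloor k/2\rfloor$ reduces $(k+1)^\beta M_k$ by a factor of at most $2^\beta$. Hence
\begin{equation}\label{a-bound}
a_\ell\le2^\beta\Big(\frac{n+1}{\ell+1}\Big)^\beta M_n.
\end{equation}
If $n\ge1$ and $k\in[n/2,n]$, then $a_k\ge M_k\ge M_n=a_n\ge2^{-\beta}a_k$. So by Corollary \ref{upper}(b) with $S=V$, and by \eqref{recenter}, the set $\{u_k\ge M_n/(\Lambda v(\sqrt n))\}$ is $\Lambda$-thick at $(y,n)$, for some $\Lambda=\Lambda(\CV,\CP,\alpha)$. When $n\ge n_1:=n_0(\Lambda)$, Corollary \ref{poly} and \eqref{a-bound} give
\[
u_\ell\ge c\Big(\frac n\ell\Big)^\beta\frac{M_n}{v(\sqrt n)}\ge\frac{c\,a_\ell}{v(\sqrt\ell)}\qquad\text{on }\B(y,\sqrt\ell).
\]
When $n<n_1$, we have $a_\ell\le C\ell^{-\beta}$ by \eqref{a-bound}, so it is enough to show that $u_\ell\ge c\,\ell^{-\beta}$ on $\B(y,\sqrt\ell)$. By \eqref{spread}, $u_k\ge\alpha^k$ on $\B(y,k)$. This settles $\ell<2n_1$. As $\sqrt{n_1}\le n_1/2$, it also lets us apply Corollary \ref{poly} to $\alpha^{-n_1}u$ with parameters $(\Lambda_0,n_1)$, which settles $\ell\ge2n_1$.
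\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-d}]
Let $\ell:=t-s$ and $d:=d(x,y)\le\ell$. The case $\ell=0$ is trivial, so take $\ell\ge1$.

\smallskip
\noindent$\bullet$ {\bf Step I: the upper bound.} Summing Proposition \ref{near} over $\B(y,\sqrt\ell)$ against $\pi_s$ gives $M_\ell\ge c\,a_\ell$. Corollary \ref{upper}(a) thus yields the upper bound of \eqref{ghke}. Since $a_\ell\ge(\ell+1)^{-\beta}M_0$, we also get \eqref{mu-poly}.

\smallskip
\noindent$\bullet$ {\bf Step II: the lower bound.} By Proposition \ref{near} we may assume that $d>\sqrt\ell$. Let $r:=\lfloor\ell/(8d)\rfloor$ and $n:=r^2$. If $n<n_0(\Lambda_0)$, then $\ell\le Cd$, and \eqref{spread} gives $u_\ell(x)\ge\alpha^\ell\ge e^{-Cd^2/\ell}$. This suffices, because $M_\ell/v(\sqrt\ell)\le\CV$.

Otherwise $1\le r\le\sqrt\ell/8\le d$, so $m:=\lceil d/r\rceil$ satisfies $m\le2d/r\le32d^2/\ell$ and $2nm\le4dr\le\ell/2$. Choose points $y=z_0,z_1,\dots,z_m=x$ with $d(z_i,z_{i+1})\le r$, and set
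\[
T_i:=\ell-2n(m-i),\qquad q_i:=\min\{u_k(z):\ T_i\le k\le T_i+n,\ z\in\B(z_i,r)\}.
\]
Since $[T_0,T_0+n]\subseteq[\ell/2,\ell]$, Proposition \ref{near} gives $q_0\ge cM_\ell/v(\sqrt\ell)$. Lemma \ref{growth}, applied at $z_i$ to $(u_{T_i+k}/q_i)_{k\ge0}$ with $\Lambda=\Lambda_0$, gives $q_{i+1}\ge4^{-\beta}q_i$. Hence
\[
K_{s,t}(x,y)=u_\ell(x)\ge q_m\ge4^{-\beta m}q_0\ge\frac{c\,\mu_{s,t}(y)}{v(\sqrt\ell)}\,e^{-Cd^2/\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-c}]
Let $\tau:=t-s\ge d:=d(x,y)$. The kernels $\widetilde K_\xi:=\frac12(I+K_\xi)$ come from the conductances $\frac12\pi_\xi(z,z')+\frac12\pi_\xi(z)\I_{\{z=z'\}}$. These have the same vertex weights and graph distance as before, and they satisfy the hypotheses of Theorem \ref{thm-d} with constants $(\CV,2\CP,\alpha/2)$.

Let $T_1<\dots<T_N$ be the points in $(s,t]$ of a Poisson process of rate two, and set
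\[
Q:=\widetilde K_{T_1}\cdots\widetilde K_{T_N},\qquad Z:=\sum_z\pi_s(z)Q(z,y).
\]
By thinning, $K_{s,t}(x,y)=\E Q(x,y)$ and $\mu_{s,t}(y)=\E Z$. Given the Poisson points, apply Theorem \ref{thm-d} to the sequence of lazy conductances at the times $s,T_1,\dots,T_N$, kept constant thereafter. It gives $c(N+1)^{-\beta}\le Z\le\CV$. If $\tau<1$, then $x=y$, $v(\sqrt\tau)=1$, $K_{s,t}(y,y)\in[e^{-1},1]$ and $\mu_{s,t}(y)\in[(e\CV)^{-1},\CV]$, so \eqref{ghke} holds.

Let $\tau\ge1$ and $\Omega:=\{\tau\le N\le4\tau\}$. As $N$ is Poisson of mean $2\tau$, we have $\bP(\Omega)\ge c$ and $\bP(\Omega^c)\le Ce^{-c\tau}$. On $\Omega$ we have $N\ge d$, so with $\bar\mu:=\E[Z;\Omega]$, Theorem \ref{thm-d} yields
\begin{equation}\label{good}
\frac{c\,\bar\mu}{v(\sqrt\tau)}\,e^{-Cd^2/\tau}\le\E[Q(x,y);\Omega]\le\frac{C\bar\mu}{v(\sqrt\tau)}\,e^{-cd^2/\tau}.
\end{equation}
Further, $\bar\mu\ge c\tau^{-\beta}$, the function $v$ grows at most polynomially, and $d^2/\tau\le\tau$. Therefore
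\begin{equation}\label{bad}
\bP(\Omega^c)\le\frac{C\bar\mu}{v(\sqrt\tau)}\,e^{-cd^2/\tau}.
\end{equation}
In particular $\bar\mu\le\mu_{s,t}(y)\le\bar\mu+\CV\bP(\Omega^c)\le C\bar\mu$. Since $0\le\E[Q(x,y);\Omega^c]\le\bP(\Omega^c)$, the bounds \eqref{good} and \eqref{bad} give \eqref{ghke}.
\end{proof}

\begin{remark}
Section \ref{sec-upper} does not use ellipticity. Taking $a_n\equiv\CV$ in Corollary \ref{upper}(a) gives $K_{s,t}(x,y)\le Cv(\sqrt\tau)^{-1}e^{-cd^2/\tau}$ for the lazy \abbr{dtrw} without that assumption. Splitting according to $\Omega$ transfers this bound to the \abbr{csrw} when $d\le20\tau$, while for larger $d$ one has $K_{s,t}(x,y)\le\bP(N\ge d)\le(2e\tau/d)^d$. This recovers the upper bounds of \cite[Theorem 1.8(a)]{DHZ} as well.
\end{remark}

\section{Decay of the reference measures}\label{sec-decay}

\begin{proof}[Proof of Proposition \ref{decay}]
Let $T=m^2$, and on $\Z$ with a loop at each site set
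\[
\pi_s(x,x+1):=1,\qquad\pi_s(x,x):=1+\I_{\{x^2>T-s\}}.
\]
Then $\pi_s(x)\in\{3,4\}$ is non-decreasing in $s$, and all conditions of Definition \ref{def} hold with $v(r)=\max\{1,r\}$ and absolute constants.

Let $s_j:=T-j^2$. For $1\le j\le m$ the conductances are constant on $(s_j,s_{j-1}]$. So for either walk $\pi_{s_{j-1}}$ is invariant for $K_{s_j,s_{j-1}}$, and thus $\mu_{s_{j-1},T}=\pi_{s_{j-1}}K_{s_j,T}$. Since $\pi_{s_{j-1}}(x)-\pi_{s_j}(x)=\I_{\{|x|=j\}}$, the lower bound of \eqref{ghke} gives
\[
\mu_{s_{j-1},T}(0)-\mu_{s_j,T}(0)\ge K_{s_j,T}(j,0)\ge\frac cj\,\mu_{s_j,T}(0).
\]
Consequently $\mu_{0,T}(0)\le3\prod_{j=1}^m(1+c/j)^{-1}$, which is at most a constant times a negative power of $T$.
\end{proof}

\end{document}
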